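\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ct{\operatorname{ct}}
\newcommand\lct{\operatorname{lct}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\dv{\operatorname{div}}
\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bA{\mathbb A}
\newcommand\bk{\mathbf k}
\newcommand\Tc{\mathcal T^{\mathrm{can}}}
\newcommand\Tl{\mathcal T^{\mathrm{lc}}}

\begin{document}
\title{Accumulation points of canonical thresholds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
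For every $n\ge4$, we determine the accumulation points of the canonical thresholds of Cartier divisors on Gorenstein canonical $n$-folds. They are exactly the log canonical thresholds of dimension $n-2$ other than $1$. The same holds for any fixed Cartier index, except possibly at the number $1$. No bound on the multiplicity, the embedding dimension or the local volume is assumed.
\end{abstract}

\maketitle

\section{introduction}

All varieties are defined over $\bC$.

Let $S$ be a non-zero effective integral $\bQ$-Cartier divisor on a variety $X$. If $X$ is canonical (resp. log canonical), then $\ct(X,S)$ (resp. $\lct(X,S)$) is the largest $c$ for which $(X,cS)$ is canonical (resp. log canonical). Let $\Tc_n$ and $\Tl_n$ be the sets of these numbers in dimension $n$. The subscript ``sm'' indicates that $X$ is smooth. For a positive integer $r$, put
\[
\Tc_{n,r}:=\{\ct(X,S)\mid \dim X=n,\ rK_X\text{ and }rS\text{ are Cartier}\}.
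\]

The structure of $\Tl_n$ is understood in every dimension. Hacon, McKernan and Xu \cite{HMX} proved that it satisfies the ACC and that its set of accumulation points is $\Tl_{n-1}\setminus\{1\}$. Earlier results are due to McKernan and Prokhorov \cite{MP} for threefolds, and to de Fernex and Musta\c t\u a \cite{dFM} and Koll\'ar \cite{Kol08} for smooth varieties.

For canonical thresholds, the corresponding questions have been answered in dimension three. Prokhorov \cite{Pro} found the gap $(\frac56,1)$, and Stepanov \cite{Ste} proved the ACC for $\Tc_{3,\mathrm{sm}}$. J.-J.~Chen \cite{Che1,Che2} and Han, Liu and Luo \cite{HLL} proved the ACC for $\Tc_3$ and showed that its accumulation points are $0,\frac12,\frac13,\dots$. Finally, Chen, Chen and Wu \cite{CCW} obtained
\begin{equation}\label{ccw}
\Tc_3=\{0,\tfrac45\}\cup\Tl_{2,\mathrm{sm}}.
\end{equation}
These results rest on the classification of threefold terminal singularities and divisorial contractions. No such classification is available in higher dimensions.

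Formula \eqref{ccw} suggests comparing $n$-dimensional canonical thresholds with $(n-1)$-dimensional log canonical thresholds. One inclusion is elementary: $\Tl_{n-1}\subseteq\Tc_{n,1}$ (Proposition \ref{inclusion}). The other fails already for smooth fourfolds (Remark \ref{example}). Our main result is that the two sets nevertheless have the same accumulation points.

\begin{thm}[= Theorem \ref{main}]\label{intro}
Let $n\ge4$. The set of accumulation points of $\Tc_{n,1}$ is
\[
\Tl_{n-2}\setminus\{1\}.
\]
For every $r\ge1$, this is also the set of accumulation points of $\Tc_{n,r}$ in $[0,1)$.
\end{thm}

In particular, $\Tc_{n,1}$ is closed, and it has a gap below $1$ in every dimension. In dimension four the answer is explicit.

\begin{cor}[= Corollary \ref{four}]
The set of accumulation points of $\Tc_{4,1}$ is $\Tc_3\setminus\{\frac45,1\}$.
\end{cor}

We do not prove the ACC for $\Tc_{n,r}$. Theorem \ref{intro} shows that it can fail only at points of $\Tl_{n-2}$. Nor do we treat sequences of unbounded index.

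We now outline the proof. Suppose that thresholds $c_i=\ct(X_i,S_i)\ne c$ converge to $c\notin\Tl_{n-2}$. Then the order of $S_i$ along a divisor computing $c_i$ tends to infinity. To reach a contradiction, we construct divisors of small log discrepancy along which this order is bounded.

First we extract two divisors $P$ and $V$. The condition $c\notin\Tl_{n-2}$ forces $V$ to lie in a bounded family, although the index of the ambient variety along $F=V\cap P$ tends to infinity (Propositions \ref{center} and \ref{bounded}). Valuations centered in $F$ which are far from both $P$ and $V$ are governed by a single graded ring (Lemma \ref{ring}). The grading allows us to lower their order along $S_i$ without increasing their log discrepancy (Proposition \ref{move}). Finally, a Puiseux expansion on a surface germ produces such valuations from suitable divisors of log discrepancy at most one (Proposition \ref{puiseux}). Applied to a component of a complement, this gives $c_i<c$. Applied to a divisor computing $c_i$, it gives the contradiction.

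The reduction to log Calabi--Yau pairs follows \cite{MP,HMX}, and the use of ultraproducts of power series comes from \cite{dFM}. Bounding the divisors that compute discrepancies is a strategy of \cite{HLL}. Moraga \cite{Mor} studied small minimal log discrepancies in a related setting, where dual complexes are one-dimensional. Apart from published results, we use one theorem from the recent preprint \cite{OAI}. It is stated as Theorem \ref{cartier} and enters only through Lemma \ref{place}.

\section{Comparison of $\Tl_{n-1}$ and $\Tc_{n,1}$}

We identify a prime divisor over $X$ with its valuation. For a quasi-monomial valuation $v$, we write $A_{X,\Delta}(v)$ for its log discrepancy and $v(S)$ for its value on $S$. A subscript on $S$, $D$ or a prime divisor denotes the strict transform. A subscript on $\Delta$ denotes the crepant pull-back or the different.

Suppose that $Y$ is $\bQ$-factorial and klt, $(Y,\Delta)$ is lc, and $G$ is exceptional over $Y$ with $A_{Y,\Delta}(G)<1$. By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism from a $\bQ$-factorial klt variety whose exceptional locus is $G$, with $-G$ ample over $Y$. We call it the \emph{extraction} of $G$. We freely use inversion of adjunction \cite[Theorem 5.50]{KM}, \cite{Kaw}.

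\begin{thm}[{\cite[Theorems 1.1 and 1.11]{HMX}}]\label{hmx}
Log canonical thresholds in a fixed dimension, with coefficients in fixed DCC sets, satisfy the ACC. For $d\ge2$, the set of accumulation points of $\Tl_{d+1}$ is $\Tl_d\setminus\{1\}$.
\end{thm}

Let $c>0$. An lc pair $(Z,\Gamma)$ has \emph{type $c$} if $\Gamma=\Gamma_0+c\Gamma_1$, where $\Gamma_1$ is $\bQ$-Cartier and the coefficients of each prime divisor in $(\Gamma_0,\Gamma_1)$ are $(1,0)$ or $(1-\frac1m,\frac km)$, with integers $m\ge1$ and $k\ge0$. The formula for the different shows that this property passes to the normalization of a component of $\lfloor\Gamma_0\rfloor$. The following lemma is essentially contained in \cite[\S11]{HMX}.

\begin{lem}\label{type}
Let $d\ge2$, and let $(Z,\Gamma)$ have type $c$ with $\Gamma_1\ne0$. Assume one of the following:
\begin{enumerate}
\item $Z$ is projective, $\dim Z\le d-1$, and $K_Z+\Gamma\equiv0$;
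\item $\Supp\Gamma_1$ contains an lc center of codimension at most $d$;
\item $Z$ is projective, $\dim Z\le d$, $K_Z+\Gamma\equiv0$, $\Gamma_1$ is ample, and $(Z,\Gamma)$ is not klt.
\end{enumerate}
Then $c$ is the log canonical threshold of a Cartier divisor on a Gorenstein canonical $d$-fold. In particular $c\in\Tl_d$.
\end{lem}

\begin{proof}
We may assume $1/c\notin\bZ$. Then the components of $\Gamma_1$ have coefficient less than one in $\Gamma$.

(1) By \cite[Lemma 11.4]{HMX}, we may assume that $(Z,\Gamma)$ is klt and $Z$ is $\bQ$-factorial of Picard number one. The orbifold cone over $(Z,\Gamma_0)$ is klt, and $\Gamma_1$ defines an integral $\bQ$-Cartier divisor on it with threshold $c$. Take index one covers and multiply by an affine space.

(2) Choose a maximal lc center in $\Supp\Gamma_1$ of codimension at most $d$. After cutting by hyperplanes and shrinking, it is a closed point and the only lc center in $\Supp\Gamma_1$. On a $\bQ$-factorial dlt modification, the exceptional part of the pull-back of $\Gamma_1$ is non-zero and lies over this point. By the negativity lemma, one of its components meets the strict transform of $\Gamma_1$. Apply (1) to that component.

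(3) By (2), we may assume that $\Supp\Gamma_1$ contains no lc center. Pass to a $\bQ$-factorial dlt modification. The strict transform of $\Gamma_1$ is then big. Run a $(K_Z+\Gamma-\lfloor\Gamma\rfloor)$-MMP ending with a Mori fiber space. Both $\Gamma_1$ and $\lfloor\Gamma\rfloor$ are ample on a general fiber. If the fiber has dimension less than $d$, apply (1) to it. Otherwise apply (1) to the normalization of a component of $\lfloor\Gamma\rfloor$.
\end{proof}

\begin{prop}\label{inclusion}
For $n\ge3$, we have $\Tl_{n-1}\subseteq\Tc_{n,1}$.
\end{prop}

\begin{proof}
The value $0$ is attained by a divisor containing the center of a crepant divisor. Let $0<c\in\Tl_{n-1}$. By Lemma \ref{type}(2), we have $c=\lct(Z,\dv f)$ for a function $f$ on a Gorenstein canonical $(n-1)$-fold $Z$. Let $G$ compute this threshold. For a large prime $l>G(f)$, put
\[
X=Z\times\bA^1_t,\qquad S=\dv(f+t^l).
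\]
The pair $(X,cS+\dv t)$ is lc along $t=0$. Hence $A_{X,cS}(v)\ge v(t)\ge1$ for every divisor $v$ centered there. Where $t\ne0$, the pair $(X,S)$ is \'etale locally $(Z\times\bA^1,Z\times\{0\})$, which is canonical. The monomial valuation with weights $(1,1)$ along $G\times\bA^1$ and $t=0$ has log discrepancy $A_Z(G)+1-cG(f)=1$. Thus $\ct(X,S)=c$.
\end{proof}

The next statement is the Birkar--Shokurov conjecture on Cartier divisors, in the case of the identity contraction.

\begin{thm}[\cite{OAI}]\label{cartier}
Given $d$ and $\epsilon>0$, there is $\delta>0$ with the following property. If $(X,B)$ is an $\epsilon$-lc pair of dimension $d$ with rational coefficients and $x\in X$ is a closed point, then near $x$ there is an effective Cartier divisor $G\ni x$ such that $(X,B+\delta G)$ is lc.
\end{thm}

\begin{lem}\label{place}
Given $d\ge2$ and $N$, there is a constant $C$ with the following property. Let $X$ be klt of dimension $d$, let $(X,\Delta)$ be lc, and let $NK_X$ and $N\Delta$ be Cartier. If a closed point $x$ is an lc center, then some lc place $P$ with center $x$ satisfies $P(\Delta)=A_X(P)\le C$.
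\end{lem}

\begin{proof}
Work near $x$. Let $T$ be the minimum of $A_X$ on the lc places with center $x$, and assume $T\ge2$. Write $N\Delta=\dv g$. For $l\gg0$, take general members $H_1,H_2$ of the ideal $(g)+\mathfrak m_x^l$ and put $\Theta=\frac1{2N}(H_1+H_2)$. Then $(X,\Theta)$ is lc and $x$ is an lc center.

Consider the pair $(X,(1-\frac1T)\Theta)$ on a log resolution of this ideal. An exceptional divisor not lying over $x$ has log discrepancy at least $\frac1N$. A divisor $v$ over $x$ has log discrepancy at least
\[
(1-\tfrac1T)A_{X,\Delta}(v)+\tfrac1TA_X(v)\ge\tfrac1{2N}.
\]
So the pair is $\frac1{2N}$-lc. With $\delta$ and $G$ from Theorem \ref{cartier}, the log canonical threshold of $\Theta$ with respect to $(X,\delta G)$ lies in $[1-\frac1T,1)$. The ACC in Theorem \ref{hmx} bounds $T$.
\end{proof}

\section{Accumulation points of $\Tc_{n,r}$}

Fix $n\ge4$ and $r\ge1$. Until Theorem \ref{main}, we suppose that $c$ is an accumulation point of $\Tc_{n,r}$ such that
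\begin{equation}\label{assume}
c\notin\Tl_{n-2}\qquad\text{or}\qquad c=r=1.
\end{equation}
In particular $c>0$. There is then a sequence $(X_i,S_i,c_i,E_i)$ with the following properties:
\begin{itemize}
\item $\dim X_i\le n$ is constant, and $rK_{X_i}$ and $rS_i$ are Cartier;
\item $(X_i,c_iS_i)$ is canonical, $c_i\ne c$, and $c_i\to c$;
\item $E_i$ is exceptional over $X_i$, with $A_{X_i,c_iS_i}(E_i)=1$ and $E_i(S_i)>0$.
\end{itemize}
Choose such a sequence of minimal dimension. We omit the index $i$ except from $c_i$, and we pass to subsequences freely. Bounds and limits always refer to $i\to\infty$.

After a small modification, $X$ is $\bQ$-factorial. The center of $E$ is a closed point $x$, since otherwise we could take a general hyperplane section. We replace $X$ by a small affine neighborhood of $x$.

\begin{prop}\label{setup}
We have $E(S)\to\infty$, the pair $(X,cS)$ is klt, and $c\notin\Tl_{n-2}$. Moreover, there are a fixed even integer $N$, an lc pair $(X,\Delta=cS+D)$ with $D\ge0$, and an lc place $P$ of this pair with center $x$, such that $NK_X$, $NcS$ and $ND$ are principal and $P(\Delta)$ is bounded.
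\end{prop}

\begin{proof}
We have $c_i=(A_X(E)-1)/E(S)$, with numerator and denominator in $\frac1r\bZ$. Hence $E(S)\to\infty$. Since $c_i\le\lct_x(X,S)\le c_i+1/E(S)$, Theorem \ref{hmx} shows that $c$ is rational and that $(X,cS)$ is lc near $x$.

Suppose that $(X,cS)$ has an lc center of codimension at least two. Cut it down to a point by general hyperplanes. On the resulting pair, Lemma \ref{place} gives an exceptional lc place $G$ with $G(S)$ bounded. Its log discrepancy for the coefficient $c_i$ is $(c-c_i)G(S)\to0$. This is impossible for a canonical pair.

If there is a divisorial lc center, then $1/c$ is an integer, so $c=r=1$ by \eqref{assume}. In that case $c_i<1$, and $A_{X,S}(E)$ is a non-negative integer less than one. So $x$ is an lc center, which we have excluded. Thus $(X,cS)$ is klt. In particular $c<1$, and so $c\notin\Tl_{n-2}$.

Take a plt blow-up of $(X,cS)$ over $x$ \cite[Lemma 1]{Xu}. Give it the boundary consisting of the exceptional divisor and the transform of $cS$. By \cite[Theorem 1.8]{Bir19}, it has a complement of bounded index over $x$ which contains this boundary. Its push-forward is an lc boundary $\Delta\ge cS$ having $x$ as an lc center. Lemma \ref{place} gives $P$.
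\end{proof}

Write $ND=\dv t$ and $A:=A_{X,cS}$. Then $t$ vanishes at $x$, and
\begin{equation}\label{Aformula}
A(v)=A_{X,\Delta}(v)+v(t)/N.
\end{equation}
On divisors, $A$ takes positive values in $\frac1N\bZ$. Note also that
\begin{equation}\label{ratio}
A(E)/E(S)=1/E(S)+c_i-c\longrightarrow0.
\end{equation}
Let $Y\to X$ be the extraction of $P$.

\begin{prop}\label{center}
We have $\dim X=n$. Every lc center of $(Y,P+cS_Y)$ contained in $\Supp S_Y$ is a closed point. There is a constant $K$ such that every quasi-monomial valuation $v$ centered at $x$ with $v(S)\ge KA(v)$ is centered on $Y$ at one of these points.
\end{prop}

\begin{proof}
By Theorem \ref{hmx}, there is $\gamma>0$ with $\Tl_{n-1}\cap(c,c+\gamma]=\emptyset$. Let $Z\subseteq P$ be a subvariety at whose generic point $(Y,P+(c+\gamma)S_Y)$ is not lc. Restrict to the normalization $P^\nu$. At some point over the generic point of $Z$, the threshold of $S_Y|_{P^\nu}$ with respect to $(P^\nu,\Diff(0))$ lies in $[c,c+\gamma)$. By Lemma \ref{type}(2) it belongs to $\Tl_{n-1}$, so it equals $c$. Since $c\notin\Tl_{n-2}$, the same lemma shows that a center computing it has codimension at least $n-1$ in $P^\nu$. Therefore $\dim X=n$, and $Z$ is a closed point and an lc center of $(Y,P+cS_Y)$.

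This applies to every lc center in $\Supp S_Y$, because the pair is klt outside $P$. Next,
\[
A(v)=A_{Y,P+cS_Y}(v)+A(P)v(P),\qquad v(S)=v(S_Y)+P(S)v(P).
\]
Thus $v(S)\ge KA(v)$ implies $v(S_Y)\ge(K-NP(S))A(v)$. For a fixed large $K$ this exceeds $A(v)/\gamma$, so the first paragraph applies to the center of $v$. Such a valuation exists by \eqref{ratio}.
\end{proof}

Let $y\in Y$ be the center of $E$. Since $y$ is an lc center of $(Y,P+cS_Y)$ and $(Y,\Delta_Y)$ is lc, we have $y\notin\Supp D_Y$. So near $y$,
\[
\Delta_Y=P+cS_Y,\qquad \dv t=eP,
\]
where $e=P(t)$ is bounded.

Among the lc places with center $y$, choose $V$ maximizing $V(S_Y)/V(P)$. The maximum is attained on a log resolution of the pair and of $\mathfrak m_y$. Indeed, lc places are toroidal on such a resolution, and those with center larger than $y$ have value zero on $S_Y$ by Proposition \ref{center}. Let $U\to Y$ be the extraction of $V$. Put $b=V(t)$ and $L=-V|_V$.

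\begin{prop}\label{bounded}
The following hold.
\begin{enumerate}
\item $(U,V)$ is plt along $V$. The pair $(V,\Delta_V)$ is plt, and $F:=\lfloor\Delta_V\rfloor=V\cap P_U$ is prime and ample.
\item The integer $b$ is bounded. There are a very ample Cartier divisor $H=kF$, with $k$ and $H^{n-1}$ bounded, and an integer $M$ such that $t^M$ induces the section of $bML$ with divisor $H$.
\item There is a constant $C$ with the following property. Let $G$ be an effective $\bQ$-divisor on $U$ not containing $V$, with $G|_V\sim_\bQ\alpha H$. Let $v$ be a quasi-monomial valuation centered in $V$. If $F\not\subseteq\Supp G$, or if the center of $v$ is not contained in $F$, then $v(G)\le C\alpha A_{X,\Delta}(v)$.
\item $V(S)/M$ lies between two positive constants, and $M\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Work first on the normalization $V^\nu$. It carries a log Calabi--Yau pair of type $c$, and the restrictions of $P_U$ and $S_U$ are ample. Each component of $P_U|_{V^\nu}$ has coefficient one in $\Delta_{V^\nu}$. The pair induced on its normalization has dimension $n-2$, so it is klt by Lemma \ref{type}(3). Hence $(V^\nu,\Delta_{V^\nu})$ is plt near these components, and they are disjoint. An ample divisor is connected, so there is only one, say $F$.

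Any other lc center is disjoint from $F$, and is therefore a point $z$. If $z\in\Supp S_U$, an lc place over the image of $z$ in $U$ contradicts the choice of $V$. If $z\notin\Supp S_U$, the pair $(V^\nu,\Delta_{V^\nu}-cS_U|_{V^\nu})$ has anti-ample log canonical class and disconnected non-klt locus. This contradicts the connectedness theorem \cite[Theorem 5.48]{KM}. So $F$ is the only lc center. It follows that $(V^\nu,\Diff(0))$ is klt. Thus $(U,V)$ is plt and $V$ is normal.

(2) Since $N(K_V+\Delta_V)\sim0$, the pair $(V,\Delta_V-F)$ is a $\frac1N$-lc log Fano pair. By \cite[Theorem 1.1]{Bir21}, $V$ is bounded. So is $(V,\Delta_V)$, because its non-zero coefficients are at least $\frac1N$. A bounded multiple $H=kF$ is therefore very ample and Cartier, of bounded degree (see \cite[Lemma 2.25]{Bir19}). Take $k$ divisible by $e$.

Let $m$ be the index of $V$ in $U$ at the generic point of $F$. Then $P_U|_V=\frac1mF$, and $t$ induces the section of $bL$ with divisor $\frac emF$. Put $M=km/e$. Along every other prime divisor of $V$ the index is at most $N$, by the formula for the different. Hence $N!\,mL$ is integral. Intersecting $bL\sim_\bQ\frac emF$ with $H^{n-2}$ gives $b\le N!\,e\,F\cdot H^{n-2}$.

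(3) The pairs $(V,\Delta_V-F)$ and $(F,\Delta_F)$ are $\frac1N$-lc and have bounded degree with respect to $H$. By \cite[Theorem 1.8]{Bir21}, the members of $|H|_\bQ$ and $|H|_F|_\bQ$ have log canonical thresholds at least a fixed $\delta>0$ with respect to these pairs. By inversion of adjunction, $(U,\Delta_U+\frac\delta\alpha G)$ is lc at the generic point of the center of $v$.

(4) The divisor $S_U|_V\sim_\bQ V(S_Y)L$ does not contain $F$, and its $H$-degree lies between two positive constants. Since $bML\sim_\bQ H$ and $V(S)=V(S_Y)+P(S)b/e$, the first assertion follows. For $v$ centered at $y$ we have
\begin{equation}\label{tvalue}
bv(V)+ev(P_U)=v(t)\le NA(v).
\end{equation}
Applying (3) to $S_U$, we obtain
\begin{equation}\label{Svalue}
v(S)=V(S)v(V)+O(A(v)).
\end{equation}
Thus $E(S)/A(E)=O(M)$, and $M\to\infty$ by \eqref{ratio}.
\end{proof}

For a valuation $v$ centered at $y$, define
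\[
p(v)=bM\,v(V),\qquad q(v)=Mv(t)-p(v)=eM\,v(P_U).
\]
By \eqref{Svalue},
\begin{equation}\label{pvalue}
p(v)=\kappa\,v(S)+O(A(v)),\qquad \kappa:=bM/V(S),
\end{equation}
and $\kappa$ lies between two positive constants. We next describe the valuations for which both $p$ and $q$ tend to infinity.

The variety $Y\setminus\Supp D_Y$ is affine and contains $y$. Its coordinate ring $R$ lies in $\mathcal O(X)[1/t]$. Let $\widehat R$ be the completion of $R$ at $y$.

\begin{lem}\label{basis}
There are $h_1,\dots,h_{n-1}\in R$ with $V(h_j)=bM$, and $u_1=1,u_2,\dots,u_\rho\in R$, with the following properties.
\begin{enumerate}
\item The initial forms of the $h_j$ define a finite morphism $F\to\mathbb P^{n-2}$.
\item The $u_j$ form a basis of $\widehat R$ over $\bC[[t,h]]$. The value of $V$ on an element is the minimum of its values on the monomials $t^sh^\alpha u_j$ occurring in it.
\item $V(u_j)=bMd_j+O(1)$. The integer $\rho$ and the rational numbers $d_j$ do not depend on $i$.
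\end{enumerate}
\end{lem}

\begin{proof}
Since $U\to Y$ is a plt blow-up,
\[
\operatorname{gr}_VR=\bigoplus_{l\ge0}H^0(V,\lfloor lL\rfloor)
\]
is a normal ring with rational singularities (see \cite[\S2.4]{LX}). Choose the $h_j$ to lift general sections of $H$. Then (1) holds, and the initial forms of $t,h_1,\dots,h_{n-1}$ form a homogeneous system of parameters. The ring $\operatorname{gr}_VR$ is free over them, of rank $\rho=bH^{n-1}$. Lift a homogeneous basis to $u_1,\dots,u_\rho$. This gives (2). The $a$-invariant is negative, so $V(u_j)<b+(n-1)bM$.

The initial form of $u_j$ is not divisible by $t$. Hence its divisor is $\gamma_jF+G_j$, with $0\le\gamma_j<e/m$ and $N!\,G_j$ integral. Taking degrees gives
\[
V(u_j)=bM\,\frac{G_j\cdot H^{n-2}}{H^{n-1}}+\frac{bm\gamma_j}e.
\]
The last term is less than $b$, so (3) holds on a subsequence.
\end{proof}

Fix a non-principal ultrafilter on the set of indices, and take limits along it. Let $\bk$ be the corresponding ultrapower of $\bC$. For $d\in\bQ$, a sequence $g$ of elements of $\widehat R$ \emph{has degree $d$} if $V(g)\ge bMd-O(1)$. Each monomial $t^sh^\alpha u_j$ of $g$ then satisfies
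\begin{equation}\label{monomial}
s\ge M(d-|\alpha|-d_j)-O(1).
\end{equation}
Keep only the monomials with $|\alpha|+d_j=d$, and regard their sequences of coefficients as elements of $\bk$. This defines a homogeneous element $g^\infty$ of degree $d$ in
\[
\mathcal B:=\bigoplus_j\mathcal A\,u_j,\qquad \mathcal A:=\bk[[t]][h_1,\dots,h_{n-1}],
\]
where $\deg t=0$, $\deg h_j=1$ and $\deg u_j=d_j$. Every homogeneous element of $\mathcal B$ arises from a sequence in $R$, by truncating in $t$. By \eqref{monomial}, the monomials of lower degree have $t$-order tending to infinity. Hence $g^\infty g'^\infty:=(gg')^\infty$ makes $\mathcal B$ a graded $\mathcal A$-algebra.

Let $\Omega$ be an $N$-canonical form generating $\mathcal O_X(N(K_X+\Delta))$, and put
\[
J=(dt\wedge dh_1\wedge\dots\wedge dh_{n-1})^{\otimes N}/\Omega\in R.
\]
The ramification formula for the map $(t,h)$ to $\bA^n$ reads
\begin{equation}\label{ramif}
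A_{X,\Delta}(v)=A_{\bA^n}(v|_{\bC(t,h)})-v(J)/N.
\end{equation}
Taking $v=V$ shows that $J$ has degree $N(n-1)$.

\begin{lem}\label{ring}
The ring $\mathcal B$ is a domain, and $J^\infty\ne0$. Let $v$ be a sequence of quasi-monomial valuations centered at $y$ with
\[
v(t)\ge1,\qquad A(v)=O(1),\qquad p(v)\to\infty,\qquad q(v)\to\infty.
\]
If $g$ has degree $d$, then
\[
v_\infty(g^\infty):=\lim\bigl(v(g)-dp(v)\bigr)
\]
depends only on $g^\infty$. It is finite if and only if $g^\infty\ne0$.
\end{lem}

\begin{proof}
A non-zero homogeneous element of degree $d$ has a representative $g$ with two properties: $V(g)=bMd+O(1)$, and the initial form of $g$ is divisible by only a bounded power of $t$. Conversely, these properties give a monomial of $g$ with bounded $t$-order and degree exactly $d$, so they imply $g^\infty\ne0$. Both properties are preserved by products, because $t$ has irreducible zero locus in the normal ring $\operatorname{gr}_VR$. Thus $\mathcal B$ is a domain.

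Consider a monomial $t^sh^\alpha u_j$ of $g$, and put $d'=|\alpha|+d_j$. By \eqref{monomial},
\[
v(t^sh^\alpha u_j)-dp(v)\ge
\begin{cases}
(d'-d)p(v)-O(1)&\text{if }d'>d,\\
s-O(1)&\text{if }d'=d,\\
(d-d')q(v)-O(1)&\text{if }d'<d.
\end{cases}
\]
So the limit is never $-\infty$, and it is $+\infty$ when $g^\infty=0$. In particular it depends only on $g^\infty$.

Let $f\in\mathcal A$ be homogeneous and not divisible by $t$. Represent it by polynomials homogeneous in $h$. By Lemma \ref{basis}(1), the strict transform on $U$ of the divisor of such a polynomial does not contain $F$. Proposition \ref{bounded}(3) gives $v_\infty(f)<\infty$. Also $v_\infty(t)<\infty$. Every non-zero homogeneous element of $\mathcal B$ divides its norm in $\mathcal A$, so its value is finite too.

Finally, let $v$ be the toroidal valuation at the generic point of $F$ with $v(t)=1$ and $p(v)=M/2$. It is an lc place, and its restriction to $\bC(t,h)$ is monomial. By \eqref{ramif}, $v(J)=N+N(n-1)p(v)$. Hence $J^\infty\ne0$.
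\end{proof}

The next proposition is the main step. Its hypotheses concern real valuations with large order along $S$. It produces a divisor with bounded order.

\begin{prop}\label{move}
Fix $a>0$. For each $i$, let $I=[\eta_1,\eta_2]\subset(0,\infty)$ be an interval with $\eta_2/\eta_1\to\infty$, and let $(v_\eta)_{\eta\in I}$ be quasi-monomial valuations centered at $y$. Assume the following.
\begin{enumerate}
\item For $0\ne g\in R$, the function $\eta\mapsto v_\eta(g)$ is concave and piecewise affine, and each affine piece has an integer constant term.
\item The function $\eta\mapsto v_\eta(S)$ is affine.
\item Uniformly on $I$, we have $v_\eta(t)\ge1$, $A(v_\eta)\le a+o(1)$, $p(v_\eta)\to\infty$ and $q(v_\eta)\to\infty$.
\end{enumerate}
Then, along a subsequence, there are divisors $E'$ with center $x$ such that $A(E')\le a$ and $E'(S)$ is bounded.
\end{prop}

\begin{proof}
Let $\mathbb F$ be the field of homogeneous fractions of $\mathcal B$ of degree zero. It is a finite extension of the function field of $\mathbb P^{n-2}_{\bk[[t]]}$. Put
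\[
\phi=J^\infty/h_1^{N(n-1)}\in\mathbb F,\qquad
\omega=dt\wedge d(h_2/h_1)\wedge\dots\wedge d(h_{n-1}/h_1).
\]
Choose a regular projective birational model $\mathcal P$ of $\mathbb P^{n-2}_{\bk[[t]]}$, with a simple normal crossing divisor $\Sigma$ containing:
\begin{itemize}
\item the special fiber and the exceptional locus;
\item the branch locus of the normalization of $\mathcal P$ in $\mathbb F$;
\item the images of the zeros and poles of $\phi$ and of the $h_j/h_1$.
\end{itemize}
By Abhyankar's lemma, that normalization is toroidal over $(\mathcal P,\Sigma)$. Let $(\mathcal Z,\Sigma')$ be a toroidal resolution of it with simple normal crossing boundary. Choose a finite set $\Phi\subset\mathbb F^*$ containing a local equation of each component of $\Sigma'$ at every point.

By Lemma \ref{ring}, each choice of a sequence $\eta\in I$ defines a real valuation $v_\infty$ of $\mathbb F$. It is centered on the special fiber of $\mathcal Z$.

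\begin{claim}\label{integral}
We can choose $\eta$ so that $v_\infty(\Phi)\subset\bZ$.
\end{claim}

\begin{proof}[Proof of Claim \ref{integral}]
Write an element of $\Phi$ as $g^\infty/g'^\infty$, with $g,g'\in R$ of the same degree $d$. Lemma \ref{ring} holds for every choice of $\eta$. Hence $v_\eta(g)-dp(v_\eta)$ is bounded uniformly on $I$, for almost all $i$. By \eqref{pvalue}, the function $v_\eta(g)-d\kappa v_\eta(S)$ is bounded and concave. The same holds for $g'$. Thus $f(\eta):=v_\eta(g/g')$ has bounded total variation, that is,
\[
\int_I|\eta f'(\eta)|\,\frac{d\eta}\eta=O(1).
\]
Since $\int_Id\eta/\eta\to\infty$, we can choose $\eta$ with $\eta f'(\eta)\to0$ for all elements of $\Phi$ at once. By (1), $f(\eta)-\eta f'(\eta)$ is an integer. This proves the claim.
\end{proof}

Fix this choice and write $v=v_\eta$. Let $w$ be the monomial valuation on $(\mathcal Z,\Sigma')$ obtained by retracting $v_\infty$. It is $\bZ$-valued by the claim. It agrees with $v_\infty$ on every function which, near the center of $v_\infty$, is a unit outside $\Sigma'$.

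At the center of $v_\infty$ on $\mathcal P$, choose functions $g_1,\dots,g_{n-1}$ such that $d\log g:=\bigwedge_j dg_j/g_j$ generates the log canonical sheaf of $(\mathcal P,\Sigma)$. Here differentials are taken over $\bk$ and are $t$-adically continuous.

\begin{claim}\label{discrepancy}
We have $a':=w(\omega/d\log g)-w(\phi)/N+w(t)/N\le a$.
\end{claim}

\begin{proof}[Proof of Claim \ref{discrepancy}]
Represent the $g_j$ by sequences of quotients of polynomials in $t,h$ which are homogeneous in $h$. We have
\begin{equation}\label{forms}
dt\wedge dh_1\wedge\dots\wedge dh_{n-1}=\pm h_1^{n-1}\,d\log h_1\wedge\omega.
\end{equation}
A wedge of logarithmic differentials has at most simple poles on every model. Hence
\[
A_{\bA^n}(v|_{\bC(t,h)})\ge(n-1)v(h_1)+v(\omega/d\log g).
\]
By \eqref{Aformula} and \eqref{ramif},
\[
A(v)\ge v(\omega/d\log g)-v(J/h_1^{N(n-1)})/N+v(t)/N.
\]
Partial derivatives of these polynomials commute with passage to $\mathcal A$. So the right side converges to the same expression for $v_\infty$. The three functions involved are units outside $\Sigma'$ near the center, so this limit is $a'$.
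\end{proof}

It remains to realize $a'$ on $X$. Completing along $w$, and taking a root of a uniformizer if $w$ is not primitive, we get an embedding $\mathbb F\to K_0((\tau))$ inducing $w$. Here $K_0$ is finitely generated over $\bk$, of transcendence degree $n-2$. Since $w$ is toroidal, $d\log g$ pulls back to a form with exactly a simple pole along $\tau=0$.

The homogeneous fraction ring of $\mathcal B$ is $\mathbb F[z^{\pm1}]$, where $z$ has the least positive degree $d_0$. Put $K'=K_0(\zeta)$ for a new variable $\zeta$. For each integer $l$, extend the embedding by $z\mapsto\zeta\tau^l$. This gives
\[
\iota_l\colon\mathcal B\to K'((\tau)),\qquad
\iota_l(f)=\tau^{l\deg f/d_0}\iota_0(f)\quad\text{for homogeneous }f.
\]
By \eqref{forms}, the order of $\iota_l^*(dt\wedge dh)$, plus one, equals
\begin{equation}\label{order}
(n-1)\ord_\tau\iota_l(h_1)+w(\omega/d\log g).
\end{equation}

Choose a transcendence basis and a primitive element of $K'/\bk$, and specialize the minimal polynomial. This embeds $K'$ in an ultraproduct of function fields $K'_i$ of transcendence degree $n-1$ over $\bC$, compatibly with derivations. For large $l$, choose polynomials in $\tau K'_i[\tau]$ which converge coefficientwise to $\iota_l(t)$ and $\iota_l(h_j)$. They define homomorphisms
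\[
\bC[[t,h]]\to K'_i[[\tau]].
\]
For almost all $i$, the pull-back of $dt\wedge dh$ has the same order as in \eqref{order}. In particular the chosen polynomials are algebraically independent. By the ramification formula, the induced valuation on $\bC(t,h)$ has log discrepancy \eqref{order}.

\begin{claim}\label{lift}
For a fixed large $l$ and almost all $i$, this homomorphism extends to $\widehat R\to K'_i[[\tau]]$, and the image of $J$ has order $\ord_\tau\iota_l(J^\infty)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{lift}]
Consider $\widehat R\otimes_{\bC[[t,h]]}K'_i((\tau))$ with the basis $\tau^{-ld_j/d_0}u_j$. Each structure constant has the form $\tau^{-ld/d_0}f$, where $f\in\bC[[t,h]]$ has some degree $d$. Split $f$ according to the degree in $h$.
\begin{itemize}
\item The terms of degree $d$ contribute a series converging coefficientwise to $\iota_0(f^\infty)$.
\item The terms of lower degree contribute a series whose order tends to infinity with $i$, by \eqref{monomial}.
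\item The terms of higher degree contribute a series whose order tends to infinity with $l$, uniformly in $i$.
\end{itemize}
The same holds for the coordinates of $\tau^{-lN(n-1)/d_0}J$. Thus, given any precision, we can fix $l$ so that for almost all $i$ these data agree to that precision with the corresponding data of $\mathcal B\otimes_{\mathcal A,\iota_0}K'((\tau))$.

The latter algebra is independent of $l$. It is \'etale, because $\mathcal B$ is a domain of characteristic zero and $\iota_0$ is injective. It also has the rational point $\iota_0$. Choose a $\bC$-linear combination of the basis which generates it, and apply Hensel's lemma to the characteristic polynomial of this combination. For sufficiently high precision, the $i$-th algebra has a rational point as close to $\iota_0$ as we wish. In particular the order of $J$ is preserved. The image of $\widehat R$ lies in $K'_i[[\tau]]$ by integrality.
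\end{proof}

We obtain a $\bZ$-valued valuation $v'$ of $\bC(X)$ centered at $y$. It extends a divisorial valuation of $\bC(t,h)$, so it is a positive integer multiple of a divisor $E'$. By \eqref{Aformula}, \eqref{ramif} and \eqref{order}, we have $A(v')=a'\le a$. Moreover $p(v')\le v'(h_1)=\ord_\tau\iota_l(h_1)$, which is independent of $i$. By \eqref{pvalue}, $v'(S)$ is bounded. Since $A>0$, both bounds pass to $E'$.
\end{proof}

\begin{prop}\label{puiseux}
Let $G$ be a component of $D$ through $x$, or let $G=E$ and assume $A(E)<1$. Then, along a subsequence, there are divisors $E'$ with center $x$ such that $A(E')\le A(G)$ and $E'(S)$ is bounded.
\end{prop}

\begin{proof}
We may assume that $a:=A(G)\le1$ is constant. Choose a model $T$ and a divisor $Q$ on it as follows.

\noindent\textbf{Case 1.} If $G$ is a component of $D$, let $T\to X$ be the extraction of $V$, and put $Q=V$.

\noindent\textbf{Case 2.} If $G=E$ and its center on $U$ lies in $F$, let $T\to U$ be the extraction of $E$, and put $Q=P_T$.

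\noindent\textbf{Case 3.} If $G=E$ and its center on $U$ does not lie in $F$, let $T\to Y$ be the extraction of $E$, and put $Q=P_T$.

In each case $(T,\Delta_T)$ is lc, $Q$ has coefficient one, $G$ has positive coefficient, and $G$ meets $Q$. Also $A(Q)$ is bounded. Let $\xi$ be a generic point of $G\cap Q$; it has codimension two. The pair $(T,Q)$ is plt at $\xi$. So the complete strict local ring at $\xi$ has a cyclic cover $k_\xi[[x_1,x_2]]$, \'etale in codimension one, on which $Q$ is given by $x_1=0$ \cite[Theorem 4.15]{KM}.

Let $f$ be an equation of $N(\Delta_T-Q)$ on this cover. Adjunction gives
\begin{equation}\label{intersection}
\ord_{x_2}f(0,x_2)\le N.
\end{equation}
In particular, $V$ does not pass through $\xi$ in Case 2.

Choose a Puiseux branch $x_2=\psi(x_1)$ of $G$. For $\eta>0$, let $v_\eta$ be the monomial valuation on series in $x_2-\psi$ and a root of $x_1$ given by
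\[
v_\eta(x_1)=\eta,\qquad v_\eta(x_2-\psi)=1.
\]
For $0\ne g\in\mathcal O(X)$, the function $v_\eta(g)$ is concave and piecewise affine. Its constant terms are exponents of $x_2-\psi$, so they are integers. The log discrepancy of $v_\eta$ on the smooth cover is $1+\eta$. Since $v_\eta(G)\ge1$ and $a\le1$,
\begin{equation}\label{Abound}
A(v_\eta)\le1+\eta A(Q)-(1-a)v_\eta(G)\le a+\eta A(Q).
\end{equation}
Also $v_\eta(t)\ge G(t)\ge1$.

By \eqref{intersection}, $v_\eta(f)\le N$, and $v_\eta(f)$ has at most $N+1$ affine pieces. So it is affine on an interval
\[
I=[\eta_1,\eta_2]\subseteq[M^{-2/3},M^{-1/3}],\qquad \eta_2/\eta_1\to\infty.
\]
By concavity, the value of each factor of $f$ is affine on $I$. Hence so are $v_\eta(S)$ and $v_\eta(t)$. Since $R\subset\mathcal O(X)[1/t]$, conditions (1) and (2) of Proposition \ref{move} hold. It remains to check that $v_\eta$ is centered at $y$ and that $p(v_\eta),q(v_\eta)\to\infty$ uniformly on $I$.

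In Case 1, we have $v_\eta(S)=\eta V(S)+O(1)$. By \eqref{Abound} and Proposition \ref{bounded}(4), Proposition \ref{center} applies for all $\eta\ge M^{-2/3}$. So the center of $v_\eta$ on $Y$ is a closed point for all these $\eta$. Being centered at a given closed point is an open condition on $\eta$, so this point is constant. It is $y$, because $v_\eta/\eta\to V$ as $\eta\to\infty$. On $I$, \eqref{pvalue} now gives
\[
p(v_\eta)=bM\eta+O(1)\to\infty,\qquad q(v_\eta)\ge M-bM\eta-O(1)\to\infty.
\]

In Cases 2 and 3 the center is $y$, and $v_\eta(S)\ge E(S)$. So $p(v_\eta)\to\infty$ by \eqref{pvalue}. In Case 2 we have $v_\eta(P_U)\ge\eta$, and thus $q(v_\eta)\ge eM\eta\to\infty$.

In Case 3, $-E$ is ample over $Y$. Choose $g\in\mathcal O_{Y,y}$ whose divisor on $T$ equals $E(g)E\ne0$ near $\xi$. Apply Proposition \ref{bounded}(3) to the valuation $E$ and the strict transform of $\dv g$ on $U$. This gives
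\[
E(g)\le V(g)\bigl(E(V)+O(1/M)\bigr).
\]
On the other hand, $E(g)v_\eta(E)=v_\eta(g)\ge V(g)v_\eta(V)$. Since $v_\eta(E)\le N$, it follows that
\[
v_\eta(V)\le v_\eta(E)E(V)+O(1/M).
\]
Here $E(t)=bE(V)$ by \eqref{tvalue}, and $v_\eta(t)=E(t)v_\eta(E)+e\eta$. Therefore
\[
q(v_\eta)=M\bigl(v_\eta(t)-bv_\eta(V)\bigr)\ge eM\eta-O(1)\to\infty.
\]
So Proposition \ref{move} applies in all three cases.
\end{proof}

\begin{thm}\label{main}
Let $n\ge4$. For every $r\ge1$, the set of accumulation points of $\Tc_{n,r}$ in $[0,1)$ is $\Tl_{n-2}\setminus\{1\}$. Moreover, $1$ is not an accumulation point of $\Tc_{n,1}$.
\end{thm}

\begin{proof}
By Proposition \ref{inclusion} and Theorem \ref{hmx}, every element of $\Tl_{n-2}\setminus\{1\}$ is an accumulation point. It remains to exclude \eqref{assume}.

Apply Proposition \ref{puiseux} to a component of $D$ through $x$. We obtain exceptional divisors $E'$ with $A(E')\le1$ and $E'(S)>0$. Since
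\begin{equation}\label{final}
1\le A_{X,c_iS}(E')=A(E')+(c-c_i)E'(S),
\end{equation}
we have $c_i<c$ along a subsequence. On this subsequence $A(E)<1$, and so $A(E)\le1-\frac1N$.

Now apply Proposition \ref{puiseux} to $E$. We obtain divisors $E'$ with $A(E')\le1-\frac1N$ and $E'(S)$ bounded. As $c_i\to c$, this contradicts \eqref{final}.
\end{proof}

\begin{cor}\label{four}
The set of accumulation points of $\Tc_{4,1}$ is $\Tc_3\setminus\{\frac45,1\}$. In particular, for each $\epsilon>0$, only finitely many elements of $\Tc_{4,1}$ exceed $\frac56+\epsilon$.
\end{cor}

\begin{proof}
Klt surface singularities are quotient singularities, so $\Tl_2=\{0\}\cup\Tl_{2,\mathrm{sm}}$. The elements of this set in $(\frac12,1)$ are $\frac12+\frac1k$ with $k\ge3$, and $\frac45$ is not among them. Apply Theorem \ref{main} and \eqref{ccw}.
\end{proof}

\begin{rem}\label{example}
The equality $\Tc_{3,\mathrm{sm}}=\Tl_{2,\mathrm{sm}}$ of \cite{CCW} does not extend to dimension four. Consider the simple K3 singularity
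\[
S=\{x^2+y^3+z^{11}+zw^{12}=0\}\subset\bA^4.
\]
Let $G$ be the exceptional divisor of the blow-up with weights $(33,22,6,5)$. Then $A_{\bA^4}(G)=G(S)=66$. The pair $(\bA^4,S)$ is lc. Its exceptional lc places are the toroidal divisors generated by $G$ and the strict transform of $S$, and they all have order at least $66$ along $S$. Every other exceptional divisor has log discrepancy at least one. Hence $\ct(\bA^4,S)=\frac{65}{66}$.

This number is not in $\Tl_3$, because $\Tl_3\cap(\frac{41}{42},1)=\emptyset$ \cite{Kol94}. By Theorem \ref{main}, it is not an accumulation point of $\Tc_{5,r}$ for any $r$. So, unlike smooth log canonical thresholds, a smooth canonical threshold less than one need not be an accumulation point of smooth canonical thresholds in the next dimension.
\end{rem}

\end{document}
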